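\documentclass{amsart}
\usepackage{amsmath,amssymb,amsthm}
\numberwithin{equation}{section}
\newtheorem{thm}{Theorem}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newcommand{\R}{\mathbb R}
\newcommand{\e}{\varepsilon}
\newcommand{\dM}{{\partial M}}
\newcommand{\cB}{\mathcal B}
\newcommand{\cE}{\mathcal E}
\newcommand{\cP}{\mathcal P}
\DeclareMathOperator{\dv}{div}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\dist}{dist}

\begin{document}

\title[Sharp stability for Yamabe type problems with boundary]{Sharp stability and blow-up for Yamabe type problems on manifolds with boundary}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
On a compact manifold $(M,g)$ with boundary, of dimension $n\ge3$, we study the positive solutions of
\[
-\Delta_gu+au=0\ \text{ in }M,\qquad \partial_\nu u+\tfrac{n-2}2bu=(n-2)u^{\frac n{n-2}+\e}\ \text{ on }\dM .
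\]
We decide in every dimension when the critical problem is stable, in terms of $\varphi=b-H_g$. It is stable under subcritical perturbations if and only if $\varphi<0$. Under supercritical perturbations it is stable if and only if $\varphi>0$ when $n\ge5$, if and only if $\varphi>4u_0$ for every nonnegative solution $u_0$ when $n=4$, and never when $n=3$. We build solutions blowing up at every stable critical set of $\varphi$ with nonzero value, and we also treat the geometric problem, for which $\varphi\equiv0$.
\end{abstract}

\maketitle

\section{Introduction}

Let $(M,g)$ be a compact connected smooth Riemannian manifold with nonempty boundary and dimension $n\ge3$. Write $\nu$ for the outer unit normal, $R_g$ for the scalar curvature and $H_g$ for the mean curvature of $\dM$, equal to $1$ for the unit ball. Escobar's problem \cite{E2} asks for a scalar-flat conformal metric with constant boundary mean curvature. On manifolds of positive type it is the case $\e=0$, $a=\frac{n-2}{4(n-1)}R_g$, $b=H_g$ of
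\begin{equation}\tag{$P_\e$}\label{P}
\begin{cases}
-\Delta_gu+au=0,\quad u>0&\text{in }M,\\
\partial_\nu u+\frac{n-2}2bu=(n-2)u^{\frac n{n-2}+\e}&\text{on }\dM .
\end{cases}
\end{equation}
Here $\e$ is small and has either sign, and solutions are understood to lie in $H^1\cap L^\infty$. Throughout, $a\in C^1(M)$ and $b\in C^1(\dM)$ satisfy
\begin{equation}\label{coe}
\|u\|^2:=\int_M(|\nabla u|^2+au^2)+\frac{n-2}2\int_\dM bu^2\ge c\|u\|_{H^1}^2\quad\text{for some }c>0 .
\end{equation}

Compactness for Escobar's problem was studied by Almaraz \cite{A1}, among others, and its exact range of dimensions was recently found by Gong, Kim, Musso and Wei \cite{GKMW}. We are concerned with the related notion of stability, which goes back to Druet \cite{D} on closed manifolds. We call $(P_0)$ \emph{stable from below} if, whenever $(a_k,b_k)\to(a,b)$ in $C^1$ and $\e_k\to0$ with $\e_k\le0$, every $H^1$-bounded sequence of solutions of the corresponding problems has a subsequence converging in $C^1$ to a solution of $(P_0)$. \emph{Stability from above} is defined in the same way with $\e_k\ge0$.

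The stability of $(P_0)$ was investigated by Ghimenti, Micheletti and Pistoia \cite{GMP}, who singled out the function
\[
\varphi=b-H_g .
\]
For $n\ge7$ they found subcritical blow-up at positive strict local minima of $\varphi$, and supercritical blow-up at negative strict local maxima. (The last sign is misprinted in the arXiv version; we give the one that their expansion requires.) They left open the low dimensions, where they expected another function to replace $\varphi$, and the geometric case. Related constructions are \cite{MPV} on closed manifolds and \cite{CK} for fractional operators. In the geometric case, Ghimenti and Micheletti obtained supercritical blow-up when $n\ge7$ and $\dM$ has no umbilic point \cite{GM1}, and for umbilic boundaries under conditions on $n$ and the Weyl tensor \cite{GM2}. For compactness under sign conditions on the linear terms see \cite{GM3} and the references in \cite{GM1}.

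Our main result settles the stability question.

\begin{thm}\label{T1}
Let $n\ge3$.
\begin{itemize}
\item[(i)] $(P_0)$ is stable from below if and only if $\varphi<0$ on $\dM$.
\item[(ii)] If $n\ge5$, it is stable from above if and only if $\varphi>0$ on $\dM$.
\item[(iii)] If $n=4$, it is stable from above if and only if $\varphi>4u_0$ on $\dM$ for $u_0=0$ and for every solution $u_0$ of $(P_0)$.
\item[(iv)] If $n=3$, it is never stable from above.
\end{itemize}
\end{thm}

Nothing is assumed about the number of bubbles, and only an $H^1$ bound is required even for supercritical exponents. Dimension four plays the role that dimension six has in \cite{D}.

In the next three results $a$ and $b$ are fixed. A family of solutions \emph{has one bubble} if $\|u-W_{\delta,q}\|\to0$ with $\delta\to0$, where $W_{\delta,q}$ is the standard bubble of scale $\delta$ at $q\in\dM$ (see Section \ref{S2}). A nonempty compact set $K\subset\dM$ on which $\varphi$ is constant is \emph{extremal} if $\varphi-\varphi(K)$ has a strict constant sign on $\Omega\setminus K$ for some neighborhood $\Omega$ of $K$. It is a \emph{stable critical set} if it is extremal, or if $\nabla\varphi$ has no zero in $\overline\Omega\setminus K$ and has nonzero total index in $\Omega$. The sets where $\varphi$ attains its maximum and its minimum are always extremal.

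\begin{thm}\label{T2}
Let $n\ge3$ and let $K$ be a stable critical set with $\varphi(K)\ne0$. For all small $\e$ with $\e\varphi(K)<0$ there is a solution of \eqref{P}. As $\e\to0$ these solutions have one bubble, $\dist(q_\e,K)\to0$, and
\[
\delta_\e\sim\frac{(n-2)(n-3)}{2(n-1)}\,\frac{|\e|}{|\varphi(K)|}\ \text{ if }n\ge4,\qquad
\delta_\e|\ln\delta_\e|\sim\frac{|\e|}{4|\varphi(K)|}\ \text{ if }n=3 .
\]
\end{thm}

\begin{thm}\label{T3}
For every $n\ge3$ and every pair $(a,b)$ satisfying \eqref{coe} there are real numbers $\e_k\to0$ and solutions of $(P_{\e_k})$ with one bubble.
\end{thm}

\begin{thm}\label{T4}
Let $n\ge3$, $a=\frac{n-2}{4(n-1)}R_g$ and $b=H_g$, and assume \eqref{coe}. If $(M,g)$ is not conformal to the ball, then \eqref{P} has solutions for all small $\e>0$ which have one bubble as $\e\to0$. If it is conformal to the ball, no sequence of solutions with $0\neq\e_k\to0$ has one bubble.
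\end{thm}

Theorem \ref{T4} uses the test functions of \cite{A3} and the positive mass theorem. For non-spin manifolds with $n\ge8$ we take the latter from the recent preprints \cite{BW,KWW}. Theorems \ref{T1}--\ref{T3} use neither. When $\varphi$ vanishes somewhere, we do not determine in general the sign of $\e_k$ in Theorem \ref{T3}.

The existence proofs use a Lyapunov--Schmidt reduction in a weighted supremum norm, in the spirit of \cite{DFM}. The reduced energy and the obstruction to blow-up are both read off from one Pohozaev type expansion. Section \ref{S2} fixes the notation, Sections \ref{S3} and \ref{S4} contain the constructions, and Section \ref{S5} analyzes arbitrary blowing-up sequences. Theorem \ref{T1} is proved in Section \ref{S6}, and two lemmas are deferred to Section \ref{S7}.

\section{Setting of the problem}\label{S2}

Put $\alpha=\frac{n-2}2$, $p=\frac n{n-2}$, $P=p+1+\e$ and
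\[
J_\e(u)=\frac12\|u\|^2-\frac{2\alpha}P\int_\dM u^P .
\]
We write $f\asymp g$ if $f/g$ lies between two positive constants. Solutions belong to $W^{2,r}(M)$ for all $r<\infty$. For a positive function $u$ in this class, a vector field $X$ tangent to $\dM$ and a function $\beta$, integration by parts gives
\begin{multline}\label{var}
J_\e'(u)[Xu+\beta u]=\int_M\Big[\tfrac12\mathcal L_Xg(\nabla u,\nabla u)+(\beta-\tfrac12\dv X)|\nabla u|^2+u\nabla\beta\cdot\nabla u\Big]\\
+\int_M\big(\beta a-\tfrac12\dv(aX)\big)u^2+\alpha\int_\dM\big(\beta b-\tfrac12\dv'(bX)\big)u^2\\
-2\alpha\int_\dM\big(\beta-\tfrac1P\dv'X\big)u^P ,
\end{multline}
where $\dv'$ is the divergence on $\dM$.

Write $y=(x,t)\in\R^n_+$. By \cite{LZ}, the positive harmonic functions on $\R^n_+$ with $\partial_\nu U=2\alpha U^p$ are the bubbles
\[
U_{\delta,\xi}(y)=\delta^\alpha\big((\delta+t)^2+|x-\xi|^2\big)^{-\alpha},\qquad U:=U_{1,0}.
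\]
Finite energy weak solutions of critical problems are regular by \cite{C}. The finite energy harmonic functions with $\partial_\nu V=nU^{p-1}V$ are spanned by $V_0=\partial_\delta U_{\delta,0}|_{\delta=1}$ and $V_i=\partial_{x_i}U$, $1\le i\le n-1$; see \cite{A1}.

In Fermi coordinates $\psi_q$ at $q\in\dM$,
\begin{equation}\label{fermi}
g=dt^2+\big(\delta_{ij}-2t\,h_{ij}(q)+O(|y|^2)\big)dx^idx^j,\qquad\tr h=(n-1)H_g .
\end{equation}
We denote coordinate half-balls by $D_r^+$ and geodesic balls by $D(y,r)$. Fix a small $r_0>0$ and a cut-off $\chi$ equal to $1$ on $[0,1]$ and to $0$ on $[2,\infty)$. Set
\[
W=W_{\delta,q}=\chi(|y|/r_0)U_{\delta,0}(y),\qquad\rho=\delta+d_g(\cdot,q),\qquad B=(\delta/\rho^2)^\alpha .
\]

Let $i^*f$ be the solution of $-\Delta_gu+au=0$, $\partial_\nu u+\alpha bu=f$. Its kernel $G$ on $M\times\dM$ satisfies the standard estimates
\begin{equation}\label{green}
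G\asymp d_g^{2-n},\qquad G=\gamma_nd_g^{2-n}\big(1+O(d_g^{3/4})\big),\qquad\gamma_n^{-1}=\alpha|\mathbb S^{n-1}|,
\end{equation}
locally uniformly in $(a,b)$; compare \cite[Appendix B]{A3}. Indeed, the parametrix $\gamma_n|y|^{2-n}$ leaves errors $O(|y|^{1-n})$ in $M$ and $O(|y|^{2-n})$ on $\dM$, and positivity follows from \eqref{coe}. Consequently
\begin{equation}\label{conv}
i^*(\rho^{-1-\beta})\le C\begin{cases}1&\text{if }\beta<0,\\ \rho^{-\beta}&\text{if }0<\beta<n-2,\\ \delta^{n-2-\beta}\rho^{2-n}&\text{if }\beta>n-2,\end{cases}
\end{equation}
where $\delta=0$ is allowed in the first two cases. In particular
\begin{equation}\label{conv2}
i^*(\rho^\gamma B^p)\le C\delta^\gamma B\qquad(0\le\gamma<1).
\end{equation}
Since $U(y)=2\alpha\gamma_n\int_{\R^{n-1}}|y-x|^{2-n}U^p\,dx$, \eqref{green} and \eqref{conv2} give
\begin{equation}\label{hat}
\widehat W:=2\alpha\,i^*(W^p)\asymp B,\qquad|\widehat W-W|\le C\rho^{3/4}B .
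\end{equation}

Finally, let $u_0$ be either $0$ or a solution of $(P_0)$. Blow-up with weak limit $u_0$ will be governed by the following rate $\omega$ and function $\Phi$:
\begin{equation}\label{table}
\begin{array}{c|cccc}
&n\ge5&n=4&n=3,\ u_0=0&n=3,\ u_0>0\\\hline
\omega(\delta)&\delta&\delta&\delta|\ln\delta|&\delta^{1/2}\\
\Phi&\varphi&\varphi-4u_0&\varphi&-2u_0
\end{array}
\end{equation}
Let $\theta=\frac12$ in the last column and $\theta=1$ in the others. We also set
\[
A=\frac{2\alpha^2}{p+1}\int_{\R^{n-1}}U^{p+1},\qquad C_*=\frac\alpha2\int_{\R^{n-1}}U^2\ \text{ if }n\ge4,\qquad C_*=\frac\pi2\ \text{ if }n=3 .
\]
Then $A/C_*=\frac{(n-2)(n-3)}{2(n-1)}$ if $n\ge4$, and $A/C_*=\frac14$ if $n=3$.

\section{The finite dimensional reduction}\label{S3}

In this section $u_0$ is $0$ or a \emph{nondegenerate} solution of $(P_0)$, meaning that $v=n\,i^*(u_0^{p-1}v)$ forces $v=0$. The parameters are
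\begin{equation}\label{range}
q\in\dM,\qquad s=\ln\delta\le s_0,\qquad|\e|\le|s|^{-3},
\end{equation}
with $s_0$ very negative. We use $w=u_0+\widehat W$ both as an approximate solution and as a weight, and we put $\|v\|_*=\sup_M|v|/w$. By \eqref{conv2}, $i^*(w^p)\le Cw$.

Choose $\zeta_0,\dots,\zeta_{n-1}\in C_c^\infty(\{|x|<1\})$ with $\int\zeta_jU\,dx=0$ and $\int\zeta_jV_i\,dx=\delta_{ij}$. We take $\zeta_0$ radial and $\zeta_j=x_j\zeta(|x|)$ for $j\ge1$, so that the choice of frame at $q$ is immaterial. Define functionals $\ell_j$ and functions $Z_j$ on $\dM$ by
\[
\ell_j(v)=\int_\dM Z_jv=\int_{\R^{n-1}}\delta^\alpha v(\psi_q(\delta x,0))\,\zeta_j(x)\,dx .
\]
Note that $|Z_j|\le CB^p$. We look for a zero near $(w,0)$ of
\[
F_\e(u,c)=\big(u-i^*(2\alpha u^{p+\e}+c\cdot Z),\ \ell(u)\big)
\]
in the space $C^0(M)\times\R^n$ with norm $\|v\|_*+|c|$.

\subsection{The linear operator}

\begin{lem}\label{lin}
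The operator $L=DF_0(w,0)$ has a uniformly bounded inverse.
\end{lem}

\begin{proof}
Since $L$ is a compact perturbation of the identity, it suffices to exclude sequences with $\delta\to0$, $\|v\|_*+|c|=1$ and $L(v,c)\to0$. For such a sequence, $\tilde v=i^*(nw^{p-1}v+c\cdot Z)$ satisfies $\|v-\tilde v\|_*\to0$.

Along a subsequence $c\to c_\infty$, and $\delta^\alpha\tilde v(\psi_q(\delta y))$ converges locally uniformly to a harmonic function $V$ with
\[
|V|\le CU,\qquad\partial_\nu V=nU^{p-1}V+c_\infty\cdot\zeta,\qquad\int\zeta_jV\,dx=0 .
\]
Testing with the $V_i$ gives $c_\infty=0$, and then $V=0$. If $u_0>0$, then $\tilde v$ also converges, away from the limit of $q$, to a bounded solution of the problem linearized at $u_0$. The singularity is removable, so this limit vanishes too.

Now $w^{p-1}|v|\le C(B^p+u_0^p)|v|/w$. We have $|v|/w\to0$ uniformly on $\{\rho\le R\delta\}$ for every $R$, so \eqref{conv2} gives
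\[
i^*(B^p|v|/w)\le\big(o(1)+CR^{-1/2}\big)B .
\]
If $u_0>0$, then $|v|/w\to0$ boundedly almost everywhere on $\dM$, so $i^*(u_0^p|v|/w)\to0$ uniformly. Hence $\|\tilde v\|_*+|c|\to0$, a contradiction.
\end{proof}

\subsection{The error term}

\begin{lem}\label{err}
The norm of $F_\e(w,0)$ is $O(\delta^{1/4}+|\e s|)$, and hence $O(s^{-2})$.
\end{lem}

\begin{proof}
Since $w^\e=1+O(|\e s|)$, we may take $\e=0$. We have $\ell(W)=0$, so $\ell(w)=O(\delta^{1/2})$ by \eqref{hat}. Put $e=|w^p-u_0^p-W^p|$. If $u_0=0$, then $e\le C\rho^{1/2}B^p$. If $u_0>0$, then $e\le C(B^{p-1}+\rho^{1/2}B^p)$ where $B\ge1$, and $e\le CB$ where $B\le1$. In all cases
\[
e\le C\delta^{-1/4}\rho^{1/2}B^p+Cu_0\,\delta^{1/4}\rho^{-1/2}.
\]
Thus $i^*e\le C\delta^{1/4}w$ by \eqref{conv} and \eqref{conv2}.
\end{proof}

\subsection{The remainder term}

\begin{prop}\label{red}
In a ball of fixed radius about $(w,0)$, the map $F_\e$ has exactly one zero $(u,c)$. The function $u=u_{\e,s,q}$ is positive, depends smoothly on $(\e,s,q)$ in $C^0\cap H^1$, and satisfies
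\begin{equation}\label{pt}
|u-u_0-W|\le C(s^{-2}w+\rho^{1/2}B),\qquad\rho|\nabla u|\le Cw .
\end{equation}
Moreover $\rho|\nabla(u-u_0-W)|=o(w)$ as $\rho\to0$, and $\|u-u_0-W\|\to0$ as $\delta\to0$.
\end{prop}

\begin{proof}
On $\{\|u-w\|_*\le\frac12\}$ we have $u\asymp w$. There $F_\e$ is smooth with bounded second derivative, and $DF_\e(w,0)-L=O(|\e s|)$. By Lemmas \ref{lin} and \ref{err}, the contraction principle gives the zero, with $\|u-w\|_*+|c|\le Cs^{-2}$. Smoothness follows from the implicit function theorem.

On balls of radius comparable to $\rho$, elliptic estimates bound the scaled $C^{1,1/2}$ norm of $u$ by $Cw$. This gives the gradient bound and, by interpolation, the statement on $\nabla(u-u_0-W)$. Convergence in $H^1$ follows, because $w^2/\rho^2$ has bounded integral and $u\to u_0$ in $C^1$ away from $q$.
\end{proof}

\section{The reduced problem}\label{S4}

\subsection{A Pohozaev type expansion}

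We state the expansion for several bubbles, as Section \ref{S5} requires. Let $(a_k,b_k)\to(a,b)$ in $C^1$ and $\e_k\to0$, with energies $J_k$. Let $u_0$ be $0$ or any solution of $(P_0)$. Let $S_k\subset\dM$ be finite sets of bounded cardinality, let $q_k\in S_k$ tend to $q$, and let $\delta=\delta_k\to0$. Put
\[
d=\dist(\cdot,S_k),\qquad\cB=\min\{d^{-\alpha},\delta^\alpha d^{-2\alpha}\},
\]
and use Fermi coordinates at $q_k$. For positive functions $u_k\in\bigcap_rW^{2,r}(M)$, not necessarily solutions, consider two conditions.
\begin{itemize}
\item[(A)] $u_k+d|\nabla u_k|\le C(u_0+\cB)$ in $M$, and $u_k^{P-2}\le C/d$ on $\dM$.
\item[(B)] There are $m\ge1$, constants $\lambda_1,\dots,\lambda_m>0$ and points $\xi_j=\xi_{j,k}\to0$, with $\xi_1=O(\delta)$, $d(\xi_j)=O(\delta)$ and $|\xi_i-\xi_j|/\delta\to\infty$ for $i\ne j$, such that $v_k=u_k-u_0-\sum_jU_{\lambda_j\delta,\xi_j}$ satisfies
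\[
|v_k|+d|\nabla v_k|=o(u_0+\cB)
\]
along every sequence $y_k\to0$ with $\liminf d(y_k)/\delta>0$.
\end{itemize}

\begin{lem}\label{poh}
Assume \textup{(A)}. Along a subsequence there are cut-offs $\chi_k=\chi(|y|/r_k)$ and vector fields $X_k$ tangent to $\dM$, equal to $y\cdot\partial_y$ if $S_k=\{q_k\}$, such that
\[
\mathcal D_k:=-J_k'(u_k)\big[\chi_k(X_ku_k+\alpha u_k)\big]-\frac{2\alpha^2\e_k}P\int_\dM\chi_ku_k^P=O(\omega(\delta)).
\]
Here $r_k\asymp|\ln\delta|^{-1/2}$ if $n=3$ and $u_0=0$, and $r_k\asymp\delta^{1/2}$ otherwise. If \textup{(B)} also holds, then
\begin{equation}\label{D}
\mathcal D_k=C_*\Lambda_k\,\omega(\delta)\big(\Phi(q)+o(1)\big),
\end{equation}
where $\Lambda_k\asymp1$, and $\Lambda_k\to1$ if $m=\lambda_1=1$. Moreover, under \textup{(A)} and \textup{(B)}, unless $n=3$ and $u_0>0$, every symmetric $(n-1)\times(n-1)$ matrix $\mathsf h$ and every $\mathsf b\in\R$ satisfy
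\begin{multline}\label{T}
T_{\mathsf h,\mathsf b}(u_k):=\int\chi_kt\Big[\mathsf h(\nabla_xu_k,\nabla_xu_k)-\frac{\tr\mathsf h}2|\nabla u_k|^2\Big]dy+\frac{\alpha\mathsf b}2\int\chi_ku_k^2\,dx\\
=C_*\Lambda_k\,\omega(\delta)\Big(\mathsf b-\frac{\tr\mathsf h}{n-1}+o(1)\Big).
\end{multline}
\end{lem}

The proof is given in Section \ref{S7}.

\subsection{The reduced energy}

In the setting of Section \ref{S3}, let $I(\e,s,q)=J_\e(u_{\e,s,q})$. Let $J_\infty>0$ be the energy of $U$ on $\R^n_+$, and put $I_\infty=J_0(u_0)+J_\infty$.

\begin{prop}\label{exp}
\textup{(i)} If $\partial_sI=0$ and $\nabla_qI=0$, then $u_{\e,s,q}$ solves \eqref{P}.

\textup{(ii)} There is a constant $A_0$ such that, uniformly in \eqref{range} as $s\to-\infty$,
\begin{align}
\partial_sI&=A\e(1+o(1))+C_*\omega(\delta)(\Phi(q)+o(1)),\label{Is}\\
\partial_\e I&=As+A_0+o(1),\label{Ie}\\
I&=I_\infty+\e(As+A_0+o(1))+\theta^{-1}C_*\omega(\delta)(\Phi(q)+o(1)).\label{I}
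\end{align}

\textup{(iii)} If $u_0=0$, then also $\nabla_qI=C_*\omega(\delta)(\nabla\varphi(q)+o(1))$.
\end{prop}

\begin{proof}
We have $J_\e'(u)[v]=c\cdot\ell(v)$ and $\ell(u)=0$. Differentiating the constraint in $s$, we get
\begin{equation}\label{ds}
\partial_sI=-c\cdot\ell(y\cdot\nabla u+\alpha u).
\end{equation}
Let $q(\tau)$ be a unit speed geodesic of $\dM$ through $q$, with a parallel frame, and let $Y=\chi(|y|/r_0)\,\partial_\tau(\psi_{q(\tau)}\circ\psi_q^{-1})|_{\tau=0}$. In the same way,
\begin{equation}\label{dq}
\partial_\tau I=-c\cdot\ell(Yu)=-J_\e'(u)[Yu].
\end{equation}

\emph{Proof of (i).} By Proposition \ref{red}, $\ell(y\cdot\nabla u+\alpha u)$ tends to minus the $0$-th basis vector of $\R^n$. If $\dot q=\partial_{x_i}$, then $\delta\ell(Yu)$ tends to the $i$-th one. So \eqref{ds} and \eqref{dq} force $c=0$.

\emph{Proof of (ii).} By Proposition \ref{red}, along any sequence of parameters with $s\to-\infty$, conditions (A) and (B) hold with $S_k=\{q_k\}$ and $m=\lambda_1=1$. Also $\int\chi_ku^P\to\int U^{p+1}$. Since $\chi_k=1$ on the support of $Z$, \eqref{Is} follows from \eqref{ds} and \eqref{D}.

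The constraint does not involve $\e$, so
\[
\partial_\e I=\frac{2\alpha}{P^2}\int_\dM u^P-\frac{2\alpha}P\int_\dM u^P\ln u .
\]
Here $|\ln u|\le C|s|$. By \eqref{range} and \eqref{pt}, replacing $P$ by $p+1$ and $u$ by $u_0+W$ costs $O(1/|s|)$. With a further error $o(1)$ we may keep only $W$ where $\rho\le\delta^{1/2}$, and only $u_0$ elsewhere. Rescaling gives \eqref{Ie}.

Finally $I(0,s,q)\to I_\infty$. Integrating \eqref{Is} at $\e=0$ from $-\infty$ to $s$, and then \eqref{Ie} from $0$ to $\e$, yields \eqref{I}.

\emph{Proof of (iii).} By \eqref{fermi}, $\mathcal L_Yg=-2t\dot h+O(|y|^2)$, and $Yb\to\dot b$ as $y\to0$; dots denote derivatives along $q(\tau)$. Apply \eqref{var} with $\beta=0$ to \eqref{dq}. By \eqref{pt}, the remainders and the region $|y|\ge r_k$ contribute $o(\omega)$. Hence $\partial_\tau I=T_{\dot h,\dot b}(u)+o(\omega)$, and \eqref{T} concludes the proof.
\end{proof}

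\subsection{Proof of Theorems \ref{T2} and \ref{T3}}

Saddle points will be found with the following form of Wa\.zewski's principle, proved in Section \ref{S7}.

\begin{lem}\label{waz}
Let $\Omega$ be a relatively compact open subset of a manifold and let $f$ be $C^1$ near $[-r,r]\times\overline\Omega$. Suppose that $\pm\partial_\tau f<0$ on $\{\pm r\}\times\overline\Omega$, and that for some $z_0\in\Omega$
\[
\max_{[-r,r]\times\{z_0\}}f<\inf_{[-r,r]\times\partial\Omega}f\qquad(\inf\emptyset=+\infty).
\]
Then $f$ has a critical point in $(-r,r)\times\Omega$.
\end{lem}

We prove a slightly more general statement than Theorem \ref{T2}.

\begin{prop}\label{ex}
Let $u_0=0$ and let $K$ be a stable critical set of $\varphi$; or let $u_0$ be a nondegenerate solution and $K$ an extremal set of $\Phi$. If $\Phi(K)\ne0$, then for small $\e$ with $\e\Phi(K)<0$ there are solutions $u_\e$ of \eqref{P} with
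\[
\|u_\e-u_0-W_{\delta_\e,q_\e}\|\to0,\qquad\dist(q_\e,K)\to0,\qquad C_*|\Phi(K)|\,\omega(\delta_\e)\sim A|\e| .
\]
\end{prop}

\begin{proof}
Define the small number $\bar\delta$ by $C_*\omega(\bar\delta)=A|\e|$. For $|\tau|\le r$ and $q$ in a small neighborhood $\Omega$ of $K$, put
\[
s=\ln\bar\delta+\theta^{-1}(\tau-\ln|\Phi(q)|),\qquad
f_\e(\tau,q)=\frac\theta{A\e}\big(I(\e,s,q)-I_\infty-\e(A\ln\bar\delta+A_0)\big).
\]
These parameters satisfy \eqref{range}. By Proposition \ref{exp},
\[
f_\e(\tau,q)\to\tau-e^\tau-\ln|\Phi(q)|
\]
uniformly, together with the $\tau$-derivative. If $u_0=0$ the convergence holds in $C^1$.

If $|\Phi|$ has a local minimum on $K$, then $f_\e$ has an interior maximum. If it has a local maximum on $K$, Lemma \ref{waz} applies with $z_0\in K$ and $r$ small. In the remaining case $u_0=0$, and $\nabla f_\e$ has nonzero total index in $(-r,r)\times\Omega$. So $f_\e$ has a critical point for small $\e$. Since $r$ and $\Omega$ can be taken arbitrarily small, the claim follows.
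\end{proof}

\begin{proof}[Proof of Theorem \ref{T3}]
We take $u_0=0$ and treat $\e$ as an unknown. For large $N$, $|\tau|\le\frac18$ and $|z|\le\frac14$, put
\[
\e=N^{-4}(\tau+z),\qquad s=-N(1+\tau-z),\qquad f(\tau,z,q)=\frac{N^3}A\big(I(\e,s,q)-I_\infty+AN\e\big).
\]
Now $\omega(\delta)$ is exponentially small in $N$. So \eqref{Is}--\eqref{I} give $f\to z^2-\tau^2$ and $\partial_\tau f\to-2\tau$ uniformly as $N\to\infty$. Lemma \ref{waz}, with $\Omega=(-\frac14,\frac14)\times\dM$, provides a critical point of $f$. There $\partial_sI=0$ and $\nabla_qI=0$, because the added term depends only on $\e$.
\end{proof}

\subsection{Proof of Theorem \ref{T4}}

Take $u_0=0$. Let $Q(v)=\|v\|^2/|v|^2_{L^{p+1}(\dM)}$, and let $Q_*$ be the corresponding quotient of $U$ on $\R^n_+$, which is the minimal one \cite{E1}. In Steps 1--3, $M$ is not conformal to the ball.

\emph{Step 1: test functions.} We quote the construction of Almaraz \cite[Section 3]{A3}, which extends those of Brendle \cite{B} and Chen \cite{Ch}. In conformal Fermi coordinates at $q$, with conformal factor $f_q$ and $f_q(q)=1$, let $\mathcal H_j(q)$, $1\le j\le\alpha$, be the homogeneous Taylor terms of the logarithm of the metric. For a small fixed $\varrho$ the test functions are
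\[
\Psi_{\delta,q}=f_q\big[\eta_\varrho(U_{\delta,0}+\phi)+(1-\eta_\varrho)\delta^\alpha G_q\big].
\]
Here $\eta_\varrho$ is a cut-off at radius $\varrho$, $G_q$ is the normalized Green function, and
\[
|\phi|+(\delta+|y|)|\nabla\phi|\le C(\delta+|y|)U_{\delta,0}.
\]
Uniformly in $q$ as $\delta\to0$, they satisfy
\begin{multline*}
\delta^{2-n}\big(Q_*|\Psi|_{L^{p+1}}^2-\|\Psi\|^2\big)\ge\mathcal I(q,\varrho)-e(\varrho)-C_\varrho\sum_j|\mathcal H_j(q)|\\
+c\sum_j|\mathcal H_j(q)|^2\int_{D^+_\varrho}(\delta+|y|)^{2j+2-2n}dy-o(1),
\end{multline*}
where $e(\varrho)\to0$ as $\varrho\to0$. The flux $\mathcal I(\cdot,\varrho)$ is continuous. On the compact set $\mathcal Z$ where all the $\mathcal H_j$ vanish, it converges uniformly, as $\varrho\to0$, to a positive multiple of the mass of the asymptotically flat metric defined by $G_q$.

This mass is positive. Indeed, \cite{ABL} reduces this to the positive mass theorem without boundary, for which we refer to \cite{BW,KWW} in general dimension; see also \cite{GKMW}. Fix $\varrho$ so that $\mathcal I(\cdot,\varrho)>e(\varrho)$ on $\mathcal Z$. For small $\delta$ the right-hand side is then positive near $\mathcal Z$. Away from $\mathcal Z$ it tends to $+\infty$, because $2j+2-2n\le-n$. Hence
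\begin{equation}\label{test}
Q(\Psi_{\delta,q})<Q_*\quad\text{for all $q$ and all small $\delta$.}
\end{equation}
The formula for $\Psi$ shows that $\|\Psi_{\delta,q}-W_{\delta,q}\|\to0$ uniformly. On each of finitely many patches of $\dM$, $\Psi_{\delta,q}$ is continuous in $(\delta,q)$: the charts depend smoothly on $q$, and after rescaling $\phi$ is the image of $\eta_\varrho\sum\mathcal H_j$ under a fixed linear solution operator.

\emph{Step 2: $I(0,s,q)<I_\infty$ for all $q$ and all $s\le s_1$, for some $s_1$.} Consider any sequence $(s,q)$ with $s\to-\infty$, and let $u=u_{0,s,q}$. The continuous maps
\[
(\lambda,\xi)\mapsto\ell(\Psi_{\lambda\delta,\psi_q(\delta\xi,0)})
\]
converge locally uniformly to $\int U_{\lambda,\xi}\,\zeta\,dx$, which has a nondegenerate zero at $(1,0)$. By degree theory there are test functions $\Psi$ with $\ell(\Psi)=0$ and $\|\Psi-u\|\to0$.

Write $\Psi$ as a multiple of $u+v$, with $v$ orthogonal to $u$. Then $\|v\|\to0$ and $\ell(v)=0$, and the equation for $u$ gives $\int_\dM u^pv=0$. Therefore
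\[
\frac{Q(\Psi)}{Q(u)}=1+\|u\|^{-2}\Big(\|v\|^2-n\int_\dM u^{p-1}v^2+o(\|v\|^2)\Big).
\]
If $v\neq0$, let $V$ be a weak limit of the rescalings of $v/\|v\|$. It is orthogonal to $U$, $\int\zeta_jV=0$ and $\int|\nabla V|^2\le1$. By \eqref{pt},
\[
n\|v\|^{-2}\int u^{p-1}v^2\to n\int U^{p-1}V^2 .
\]
This limit is less than $1$. Indeed, by the minimality and the nondegeneracy of $U$, it is less than $\int|\nabla V|^2$ unless $V=0$. So eventually $Q(u)\le Q(\Psi)<Q_*$, by \eqref{test}. Since $\|u\|^2=2\alpha\int u^{p+1}$, this means $J_0(u)<J_\infty$.

\emph{Step 3: maximization.} For small $\e>0$, maximize $I(\e,\cdot,\cdot)$ on $[2\ln\e,s_1]\times\dM$. By \eqref{Is}, $\partial_sI>0$ at $s=2\ln\e$, so the maximum is not attained there. By \eqref{Ie}, $I(\e,\cdot)-I(0,\cdot)\to0$ uniformly on this set, while $I(0,2\ln\e,q)\to I_\infty$. By Step 2, the maximum points therefore satisfy $s\to-\infty$. So they are interior, and they give the required solutions.

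\emph{Step 4: the ball.} Suppose that $M$ is conformal to the ball and that solutions $u_k$ have one bubble, with $q_k\to q$. Let $X$ be a conformal field, tangent to $\dM$, which generates dilations about $q$; then $\dv X(q)\ne0$. Take $\beta=\frac\alpha n\dv X$ in \eqref{var}. The quadratic terms cancel by conformal invariance, and we obtain the Kazdan--Warner type identity
\[
\e_k\int_\dM(\dv X)\,u_k^P=0 .
\]
By the equation, the measures $u_k^Pd\sigma$ converge to a positive multiple of the Dirac mass at $q$. Hence $\e_k=0$ for large $k$.\qed

\section{The analysis of blowing-up sequences}\label{S5}

\begin{prop}\label{nec}
Let $(a_k,b_k)\to(a,b)$ in $C^1$ and $\e_k\to0$. Let $u_k$ be corresponding solutions with $u_k\rightharpoonup u_0$ in $H^1$ and $\max u_k\to\infty$. Then $u_0$ is $0$ or solves $(P_0)$. Along a subsequence there are $q\in\dM$, $\delta_k\to0$ and $\Lambda_k'\asymp1$ such that
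\[
\e_k=-\Lambda'_k\,\omega(\delta_k)\big(\Phi(q)+o(1)\big).
\]
\end{prop}

The assertion on $u_0$ follows by passing to the limit, since $\int u_k^P$ is bounded. For the rest we verify (A) and (B). We pass to subsequences freely and mostly omit the index $k$. Put
\[
\kappa=\frac1{P-2},\qquad\mu=n-2-2\kappa=2\alpha\kappa\e,\qquad\sigma=u^{-1/\kappa}\ \text{ on }\dM .
\]
The scaling $u^r(y)=r^\kappa u(ry)$ preserves the nonlinearity and multiplies the energy by $r^{-\mu}$. We use two standard facts.
\begin{itemize}
\item[(H)] If $\sigma\ge cr$ on $\dM\cap D(y,2r)$, then $u\asymp u(y)$ on $D(y,r)$, and the scaled $C^{1,1/2}$ norm of $u$ there is $O(u(y))$.
\item[(S)] If $r\le C$ and $\sigma(x)=o(r)$, there are $x'\in\dM$ with $d_g(x,x')=o(r)$ and $\sigma(x')\le\sigma(x)$ such that $u^{\sigma(x')}$, centered at $x'$, converges in $C^1_{\rm loc}$ to a bubble.
\end{itemize}
Fact (H) is the Harnack inequality for the Robin problem (see \cite{HL}), combined with elliptic estimates. Fact (S) is the doubling argument of \cite{PQS}. With $N=(r/\sigma(x))^{1/2}$, keep moving to a point within distance $N\sigma$ at which $\sigma$ is less than half as large. When this stops, apply (H) and \cite{LZ}. If $x$ maximizes $u$ on $\dM$, then $x'=x$.

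\subsection{A bound on the height}

For $\e>0$ very high bubbles carry very little energy, so the $H^1$ bound does not directly limit their number. We exclude them by means of a boundary version of Pacard's monotonicity formula \cite{Pa}.

\begin{lem}\label{height}
The sequence $(\max u_k)^{|\e_k|}$ is bounded.
\end{lem}

\begin{proof}
Let $x_*$ maximize $u$ on $\dM$, and put $\sigma_*=\sigma(x_*)$. Since $u=2\alpha i^*(u^{P-1})$, we have $\sigma_*\to0$, and it suffices to bound $\sigma_*^{-|\mu|}$. By (S), $\int|\nabla u|^2\ge c\sigma_*^\mu$, which settles the case $\mu\le0$. Suppose then that $\mu>0$ and $\sigma_*^\mu\to0$.

\emph{Step 1: monotonicity.} In Fermi coordinates at $x\in\dM$ set
\[
\cE(x,r)=r^{-\mu}J(u;D_r^+)+\frac\kappa2\int_{\mathbb S^{n-1}_+}(u^r)^2,
\]
where $J(u;D_r^+)$ is the energy with its integrals restricted to $D_r^+$. The first term is the energy of $u^r$ on $D_1^+$ for the coefficients $g(ry)$, $r^2a(ry)$, $rb(ry)$.

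Differentiate in $r$. The coefficients contribute $O(r^{-\mu})$, by the $H^1$ bound. With $z=r\partial_ru^r=y\cdot\nabla u^r+\kappa u^r$, the equation shows that the variation of $u^r$ contributes
\[
\frac1r\int_{\mathbb S_+^{n-1}}\big(z+O(r|\nabla u^r|)\big)z\ge-Cr\int_{\mathbb S_+^{n-1}}|\nabla u^r|^2=-Cr^{2-\mu}\int_{|y|=r}|\nabla u|^2 .
\]
Integrating, we obtain
\begin{equation}\label{mono}
\cE(x,r_2)\ge\cE(x,r_1)-Cr_2^{1/2}\qquad(r_1<r_2).
\end{equation}
At a point $x'$ given by (S), $\cE(x',R\sigma(x'))$ is close to $J_\infty$ for large fixed $R$. Hence
\begin{equation}\label{low}
\cE(x',r)\ge J_\infty/2\quad\text{whenever }\sigma(x')\ll r\to0 .
\end{equation}

\emph{Step 2: small energy implies regularity.} The measure $\mathfrak m$ with density $|\nabla u|^2+u^{n/\alpha}$ has bounded total mass. For $r\ge e^{-2/\mu}$ the factor $r^{-\mu}$ is bounded. So the mean of $\cE(x',\cdot)$ over $[r,2r]$ is less than $J_\infty/2$ if $\mathfrak m(D_{2r}^+)$ is small. Arguing by contradiction with (S) and \eqref{low}, we find $\eta_0,c>0$ such that, for large $k$,
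\begin{equation}\label{reg}
e^{-2/\mu}\le r\le e^{-1/(2\mu)},\quad\mathfrak m(D(x,3r))\le\eta_0\quad\Longrightarrow\quad\sigma(x)\ge cr .
\end{equation}

\emph{Step 3: a long neck.} Center the coordinates at $x_*$. Divide $\{e^{-1/\mu}\le|y|\le e^{-1/(2\mu)}\}$ into $N$ annuli of equal logarithmic length, with $N$ large and fixed. One of them has mass at most $C/N$. Shrink it by a fixed factor at both ends. On the resulting annulus, \eqref{reg} and (H) give $|y|^\alpha u\le CN^{-\alpha/n}$. So $|y|u^{P-2}$ is as small as we wish on its flat part.

Let $\eta$ be a cut-off supported in this annulus, equal to $1$ on its middle half in the logarithmic scale, with $|\nabla\eta|\le CN\mu/|y|$. Testing the equation with $\eta^2u$ gives
\[
\|\eta u\|^2=\int_Mu^2|\nabla\eta|^2+2\alpha\int_\dM u^{P-2}(\eta u)^2 .
\]
The trace Hardy inequality absorbs the last term, and Hardy's inequality then gives $\|\eta u\|^2\le CN^2\mu^2\to0$.

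Let $r_1<r_2$ be the radii bounding the middle third. The energy between them tends to $0$. By (H), so do the spherical terms of $\cE$ at $r_1$ and $r_2$. Therefore
\[
\cE(x_*,r_2)=(r_1/r_2)^\mu\cE(x_*,r_1)+o(1)=e^{-1/(6N)}\cE(x_*,r_1)+o(1).
\]
Since $\sigma_*\ll r_1$, this contradicts \eqref{mono} and \eqref{low}.
\end{proof}

\subsection{Pointwise estimates}

\begin{proof}[Proof of Proposition \ref{nec}]
\emph{Step 1: the set $S_k$.} Call a sequence $(x,\varsigma)$, with $x\in\dM$ and $\varsigma\to0$, a \emph{frame} if $\varsigma^\alpha u(\psi_x(\varsigma y))$ has a nonzero weak limit. In that case $\varsigma^{-\alpha}\le C\max u$, so $\varsigma^\e\asymp1$ by Lemma \ref{height}. The limit is thus a multiple of a bubble, and its Dirichlet energy has a lower bound independent of the frame.

Two frames are \emph{inequivalent} if $\varsigma/\varsigma'+\varsigma'/\varsigma+d_g(x,x')/\varsigma\to\infty$. Inequivalent frames eventually map compact subsets of $\{t>0\}$ to disjoint sets. So, along a subsequence, there is a finite family of pairwise inequivalent frames which cannot be enlarged along any further subsequence. It is nonempty by (S). Let $S_k$ be the set of its centers, and let $(q_k,\delta)$ be its frame of largest scale.

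If $\sigma(x)=o(d(x))$, then (S) produces a new frame. Hence $u^{P-2}\le C/d$ on $\dM$. Then (H) and the $L^{n/\alpha}$ bound give
\begin{equation}\label{weak}
u\le Cd^{-\alpha},\qquad d|\nabla u|\le Cu\qquad\text{in }M .
\end{equation}
In particular $u\to u_0$ in $C^1$ away from the limit of $S_k$. Also $d^\alpha u\to0$ along boundary points $x$ with $\delta\ll d(x)\to0$; otherwise, by (H), $(x,d(x))$ would be a new frame. Therefore, for every $\eta>0$ there are $R$ and $C_\eta$ such that, for large $k$,
\begin{equation}\label{split}
u^{P-1}\le\eta\,u/d+C_\eta\big(u_0+d^{-\alpha-1}\mathbf 1_{\{d\le R\delta\}}\big)\quad\text{on }\dM .
\end{equation}

\emph{Step 2: proof of \textup{(A)}.} The estimates \eqref{conv} remain true with $d$ in place of $d_g(\cdot,q)$, by summing over $S_k$. The function $d^{-\alpha-1}\mathbf 1_{\{d\le R\delta\}}$ has integral $O(\delta^\alpha)$, so its image under $i^*$ is $O(\cB)$. Fix $\beta$ with $(n-1)/p<\beta<n-2$, and put
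\[
\Theta=\delta^{\beta-\alpha}d^{-\beta}+u_0\,d^{-1/4}.
\]
Then $u_0+\cB\le C\Theta$ and $i^*(\Theta/d)\le C\Theta$. Applying $i^*$ to \eqref{split} gives
\[
\sup u/\Theta\le C\eta\sup u/\Theta+C'_\eta .
\]
Choosing $\eta$ small, we get $u\le C\Theta$.

Lemma \ref{height} and $\delta^\e\asymp1$ imply $u^{P-1}\le C(u+\delta^n)^p$. Hence
\[
u^{P-1}\le C\Big(d^{-\alpha-1}\mathbf 1_{\{d\le\delta\}}+\delta^{p(\beta-\alpha)}(\delta+d)^{-p\beta}+u_0\,d^{-p/4}\Big).
\]
Since $p\beta>n-1$ and $p/4<1$, \eqref{conv} now gives $u\le C(u_0+\cB)$. With \eqref{weak}, this is (A).

We have $J_k'(u)=0$, and $\int\chi_ku^P\asymp1$ because $(q_k,\delta)$ is a frame. So the first part of Lemma \ref{poh} gives $\e=O(\omega(\delta))$. In particular $\delta^\e\to1$.

\emph{Step 3: proof of \textup{(B)}.} Let $q=\lim q_k$. Group the points of $S_k$ that tend to $q$ into clusters of diameter $O(\delta)$ at mutual distances $\gg\delta$. Around each cluster, the rescaling of $u$ at scale $\delta$ converges, in $C^1$ away from finitely many points, to a finite energy solution on $\R^n_+$. This limit is $0$ or a bubble, and it is a bubble for the cluster of $q_k$. The nonzero limits define the $\lambda_j$ and $\xi_j$. This proves (B) at points where $d\asymp\delta$.

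Now let $y\to0$ with $d(y)\gg\delta$, and split $u(y)=2\alpha\int G(y,\cdot)u^{P-1}$ at $d=R\delta$. By \eqref{green}, \eqref{weak} and dominated convergence, the region $d\le R\delta$ contributes $\sum_jU_{\lambda_j\delta,\xi_j}(y)+o(\cB(y))$, as $k\to\infty$ and then $R\to\infty$. Points of $S_k$ not tending to $q$ contribute only $O(\delta^\alpha)=o(\cB(y))$.

On the region $d>R\delta$, (A) allows us to write $u^{P-1}=f_1+f_2$. Here $f_1=\min\{u^{P-1},Cu_0^p\}$ tends to $u_0^p$ boundedly almost everywhere, and $0\le f_2\le C\cB^p$. The term $f_1$ contributes $u_0(y)(1+o(1))$. By \eqref{conv2}, $f_2$ contributes $O(R^{-1/2}\cB(y))$. So $v_k=o(u_0+\cB)$. The gradient estimate follows by interpolation from (H).

Thus (B) holds, and \eqref{D} with $J_k'(u)=0$ is the assertion.
\end{proof}

\section{The stability theorem}\label{S6}

\subsection{Solvability in dimension three}

\begin{prop}\label{three}
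If $n=3$, then $(P_0)$ has a solution.
\end{prop}

We use the barycenter method of Bahri and Coron \cite{BC}. It was applied to Yamabe type equations on closed manifolds in \cite{BB}, and to Escobar's problem in \cite{MN}.

Let $\Sigma$ be a component of $\dM$, and let $\Sigma_k$ be the set of probability measures on $\Sigma$ supported on at most $k$ points. Let $\Gamma_k$ be the $k$-th symmetric product of $\dM$, viewed as the set of averages of $k$ Dirac masses; it is a compact manifold. All homology has coefficients in $\mathbb Z_2$. The orientation class of $\Sigma$ gives, by transfer, a class $o_k\in H^2(\Gamma_k)$. It acts by cap product on $H_*(\Sigma_k,\Sigma_{k-1})$, through excision and the map $\Sigma_k\setminus\Sigma_{k-1}\to\Gamma_k$ that forgets the weights. The topological fact we take from \cite{BC} (see also \cite{MN}) is that the fundamental classes $e_k\in H_{3k-1}(\Sigma_k,\Sigma_{k-1})$ satisfy
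\begin{equation}\label{cap}
e_1=[\Sigma],\qquad\partial(o_k\cap e_k)=e_{k-1}\quad(k\ge2).
\end{equation}

\begin{proof}
Suppose that there is no solution. Consider
\[
E(u)=\frac{\|u\|^4}{\pi\int_\dM u^4},\qquad\cP^c=\{u\ge0:\ \|u\|=1,\ E(u)\le c\},\qquad\cP_k=\cP^{k+1/2}.
\]
The negative gradient flow $\vartheta_\tau$ of $E$ preserves $\cP^c$, since its velocity is a positive multiple of $-u+i^*(u^3)/\int u^4$.

A nonnegative Palais--Smale sequence for $E$ is, up to constant factors, one for $J_0$. Its weak limit is $0$, so the terms containing $a$ and $b$ are negligible. By the Struwe type decomposition in \cite{A2}, it is, up to $o(1)$ in $H^1$, a sum of $k\ge1$ bubbles $W_{\delta_i,q_i}$ with pairwise inequivalent frames. So its level is $k$, and the measures $m_u=u^4d\sigma/\int u^4$ approach $\Gamma_k$. In particular $\inf E\ge1$ and $\cP_0=\emptyset$. Composing $u\mapsto m_u$ with a neighborhood retraction onto $\Gamma_k$ gives a map $\pi_k$, defined when $m_u$ is close to $\Gamma_k$.

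\emph{Step 1: test maps.} To the measure in $\Sigma_k$ with weights $t_i$ at the points $q_i$ associate $v=\sum t_i\widehat W_i$, where $\widehat W_i=\widehat W_{\delta,q_i}$. Let $f_\delta$ send this measure to $v/\|v\|$. Put $\tau_i=t_i\widehat W_i/v$ and $Q_i=W_i^3/\widehat W_i$. Then $\sum\tau_i=1$ and $\|v\|^2=\int v^2\sum\tau_iQ_i$. By Cauchy--Schwarz and convexity,
\[
\pi E(v)\le\sum_i\int_\dM\tau_iQ_i^2 .
\]
By \eqref{hat}, $\int Q_i^2\le\pi+C\delta^{3/4}$. If $k\ge4$, at least $k/2$ of the weights are at most $2/k$. For those indices, $1-\tau_i\ge c\min\{1,k\delta\}$ on $D(q_i,\delta)$, because $c\delta^{1/2}\le\widehat W_j\le C\delta^{-1/2}$ for all $j$. Thus
\[
E(v)\le k+Ck\delta^{3/4}-ck\min\{1,k\delta\}\qquad(k\ge4).
\]
It follows that $E\circ f_\delta\le k+C\delta^{1/2}$ on $\Sigma_k$ for small $\delta$ and all $k\ge1$, with $C$ independent of $k$.

So, for $\delta\le\delta_0$, the $f_\delta$ are mutually homotopic maps $(\Sigma_k,\Sigma_{k-1})\to(\cP_k,\cP_{k-1})$. Let $f_*$ be the induced map. Since $E\circ f_{\delta_0}$ is bounded independently of $k$, we have $f_*e_k=0$ for large $k$.

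\emph{Step 2: $f_*e_k\ne0$ for every $k$.} Fix $k$. For small $\eta$ let
\[
\mathcal X=\cP^{k+\eta},\qquad\mathcal Y=\{u\in\mathcal X:\ E(\vartheta_1u)\ge k-\eta\}.
\]
Palais--Smale levels are integers. So the flow retracts $\cP_k$ onto $\mathcal X$, and $\mathcal X\setminus\mathcal Y$ onto $\cP_{k-1}$. This identifies $H_*(\cP_k,\cP_{k-1})$ with $H_*(\mathcal X,\mathcal X\setminus\mathcal Y)$.

Each point of the closed set $\mathcal Y$ is within $\sqrt{2\eta}$ of a point of its trajectory where $\|\nabla E\|\le\sqrt{2\eta}$. Hence $\pi_k$ is defined near $\mathcal Y$. By excision, $o_k$ acts on $H_*(\mathcal X,\mathcal X\setminus\mathcal Y)$.

Take $\delta$ with $C\delta^{1/2}\le\eta$. Then $\mathcal Y'=f_\delta^{-1}(\mathcal Y)$ is a compact subset of $\Sigma_k\setminus\Sigma_{k-1}$. As $\eta\to0$, the image of a point of $\mathcal Y'$ is asymptotically a sum of $k$ inequivalent bubbles with equal weights. Each of these must be equivalent to one of the $k$ functions $\widehat W_i$, and this correspondence is a bijection. So, for small $\eta$, the map $\pi_k\circ f_\delta$ is close, and hence homotopic, near $\mathcal Y'$ to the map that forgets the weights.

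Now $f_*$ factors through $H_*(\Sigma_k,\Sigma_k\setminus\mathcal Y')$, so it commutes with the action of $o_k$. By \eqref{cap}, $f_*e_{k-1}=\partial(o_k\cap f_*e_k)$. For $k=1$ we have $\mathcal Y=\mathcal X$, and $\pi_1\circ f_\delta$ is homotopic to the inclusion $\Sigma\subset\dM$; so $f_*e_1\ne0$. By induction $f_*e_k\ne0$ for all $k$, contradicting Step 1.
\end{proof}

\subsection{Proof of Theorem \ref{T1}: conclusion}

\emph{Sufficiency.} A uniformly bounded sequence of solutions is precompact in $C^1$. Its limits are nonzero, since $u=2\alpha i^*(u^{P-1})$ forces $\max u\ge c$. So it is enough to exclude blow-up.

By Proposition \ref{nec}, blow-up with $\e_k\le0$ and weak limit $u_0$ requires $\Phi\ge0$ at some point. By \eqref{table}, this is impossible when $\varphi<0$. Blow-up with $\e_k\ge0$ requires $\Phi\le0$ at some point, which the conditions in (ii) and (iii) exclude.

\emph{Necessity.} If $\max\varphi\ge0$, apply Theorem \ref{T2} to $b+1/j$ and the maximum set of $\varphi$. A diagonal choice gives $\e_j\to0^-$ and an $H^1$-bounded sequence that blows up. If $\min\varphi\le0$, argue in the same way with $b-1/j$ and $\e_j\to0^+$.

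It remains to treat the case where $n\in\{3,4\}$ and some solution $u_0$ has $\min\Phi\le0$. By Proposition \ref{three}, this always happens for $n=3$. For $\lambda>1$, the function $\lambda^\alpha u_0$ solves $(P_0)$ with $b$ replaced by
\[
b_\lambda=b+2(\lambda-1)u_0^{p-1}.
\]
Its linearized problem is $v=(2\lambda+n-2)\,i^*(u_0^{p-1}v)$, where $i^*$ refers to $(a,b)$. The operator $v\mapsto i^*(u_0^{p-1}v)$ is compact, so $\lambda^\alpha u_0$ is nondegenerate for $\lambda>1$ close to $1$.

The new function $\Phi$ is negative somewhere: this is clear for $n=3$, and for $n=4$ it equals $\varphi-4u_0-2(\lambda-1)u_0$. Apply Proposition \ref{ex} to its minimum set and let $\lambda\downarrow1$. A diagonal choice shows that $(P_0)$ is not stable from above.\qed

\section{Some technicalities}\label{S7}

\begin{proof}[Proof of Lemma \ref{poh}]
We omit $k$. Put $\bar r=|\ln\delta|^{-1/2}$ if $n=3$ and $u_0=0$, and $\bar r=\delta^{1/2}$ otherwise. Along a subsequence, each point of $S_k$, rescaled by $1/\bar r$, converges or tends to infinity. Take $r=R\bar r$, with $R\ge1$ more than twice the modulus of every finite limit. Then $d\asymp r$ and $u\le C$ on the annulus $r\le|y|\le2r$. We write $\sum'$ for sums over the bubbles with $|\xi_j|<r$.

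\emph{Step 1: the vector field.} Let $\bar g$ be the metric of $\dM$, and let $z_1=0,z_2,\dots$ be the points of $S_k$ in $D_{3r}^+$. We correct $\bar X=x\cdot\partial_x$ so that $\Xi=\mathcal L_{\bar X}\bar g-2\bar g$ vanishes at all of them. Initially $\Xi(0)=0$ and $|\nabla\Xi|\le Cr$ on $\{|x|\le3r\}$.

Suppose that $\Xi$ vanishes at $z_1,\dots,z_{j-1}$, and let $\varrho=\min_{i<j}|z_j-z_i|$. Then $|\Xi(z_j)|\le Cr\varrho$. Add to $\bar X$ the field
\[
-\tfrac12\chi(4|x-z_j|/\varrho)\,\bar g(z_j)^{-1}\Xi(z_j)(x-z_j).
\]
Its $C^2$ norm is $O(r)$, it vanishes near the earlier points, and it makes $\Xi(z_j)=0$. After boundedly many steps, $|\Xi|\le Crd$ on $\{|x|\le2r\}$ and $\|\bar X-x\cdot\partial_x\|_{C^2}\le Cr$. Put $X=\bar X+t\partial_t$. Since $g=dt^2+\bar g-2th+O(t^2)$ and $t\le d$,
\[
\mathcal L_Xg=2g-2t\,h(q_k)+O(rd),\qquad\dv'X=n-1+O(rd)\qquad\text{on }D_{2r}^+ .
\]

Insert the field $\chi_kX$ and $\beta=\alpha\chi_k$ in \eqref{var}. Use $\alpha P-(n-1)=\alpha\e$ and $d\,u^P\le Cu^2$. This gives
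\begin{equation}\label{dec}
\mathcal D_k=T_{h(q),b(q)}(u)-\mathcal F+o(\mathcal N),
\end{equation}
where $\mathcal F$ collects the terms containing $\nabla\chi_k$, and
\[
\mathcal N=\int_{D_{2r}^+}\frac{(u_0+\cB)^2}d\,dy+\int_{|x|<2r}(u_0+\cB)^2dx .
\]
We have $\mathcal N=O(\delta)$ for $n\ge4$ and $\mathcal N=O(\delta|\ln\delta|)$ for $n=3$. By (A), $T_{\mathsf h,\mathsf b}(u)=O(\mathcal N)$.

\emph{Step 2: the term $\mathcal F$.} If $n=3$ and $u_0=0$, then (A) gives $\mathcal F=O(\delta/r)=o(\omega)$. In the other cases (A) gives
\[
\mathcal F=\int\nabla\chi_k\cdot\Big[(y\cdot\nabla u+\alpha u)\nabla u-\tfrac12|\nabla u|^2y\Big]dy+o(\delta^\alpha)=O(\delta^\alpha).
\]
This proves the first assertion of the lemma.

Assume (B) from now on. When $\bar r=\delta^{1/2}$, the function $u(\bar ry)$ converges in $C^1$ on $R\le|y|\le2R$ to
\[
u_0(q)+{\sum_j}'\lambda_j^\alpha|y-y_j|^{2-n},\qquad y_j=\lim\xi_j/\bar r .
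\]
For this harmonic function, the field in brackets is divergence free and tangent to $\{t=0\}$ away from the poles. Computing its flux through large half-spheres, we find
\begin{equation}\label{F}
\mathcal F=\delta^\alpha\Big(\alpha^2|\mathbb S^{n-1}|\,u_0(q){\sum_j}'\lambda_j^\alpha+o(1)\Big).
\end{equation}
If $n=3$ and $u_0>0$, then $\mathcal N=o(\omega)$, and \eqref{D} follows with $\Lambda_k=\sum'\lambda_j^{1/2}$. We exclude this case from now on.

\emph{Step 3: proof of \eqref{T}.} The region $d\le\eta\delta$ contributes $O(\eta\delta)$ to $\mathcal N$, and $u_0$ contributes $o(\delta)$. By (B), we may therefore replace $u$ by $\sum_jU_{\lambda_j\delta,\xi_j}$ with an error $o(\omega)$. With the same error we may drop the bubbles with $|\xi_j|\gg r$.

If $n\ge4$, then $U(\cdot,0)$ and $t^{1/2}\nabla U$ are square integrable, so the mixed terms are $o(\delta)$. Multiplying $\Delta U=0$ by $tU$ and by $t^2\partial_tU$, as in \cite{GMP}, gives
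\begin{equation}\label{id}
\int t|\nabla U|^2dy=\frac12\int U^2dx,\qquad\int t\,\partial_{x_i}U\partial_{x_j}U\,dy=\frac{\delta_{ij}}{4(n-1)}\int U^2dx .
\end{equation}
This yields \eqref{T} with $\Lambda_k=\sum'\lambda_j$.

If $n=3$, consider the term of the pair $(i,j)$, and let $\varrho_{ij}=\delta+|\xi_i-\xi_j|$. By scaling, the region $|y-\xi_i|\le2\varrho_{ij}$ contributes $O(\delta)$. Outside it the two bubbles equal $(\lambda_i\delta)^{1/2}|y-\xi_i|^{-1}$ and $(\lambda_j\delta)^{1/2}|y-\xi_i|^{-1}$, with relative error $O(\varrho_{ij}/|y-\xi_i|)$, and likewise for the gradients. This error also contributes $O(\delta)$.

For the function $1/|y|$, the integrals $\int t|\nabla\cdot|^2dy$, $\int t|\nabla_x\cdot|^2dy$ and $\int(\cdot)^2dx$ over an annulus of logarithmic length $1$ are $\pi$, $\pi/2$ and $2\pi$. They are in the same ratios as in \eqref{id}. Hence \eqref{T} holds with
\[
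\Lambda_k=|\ln\delta|^{-1}{\sum_{i,j}}'(\lambda_i\lambda_j)^{1/2}\ln(r/\varrho_{ij}).
\]
All terms are nonnegative and bounded, and the diagonal ones tend to $\lambda_j$.

\emph{Step 4: conclusion.} Insert \eqref{T} in \eqref{dec}. If $n\ne4$, then $\mathcal F=o(\omega)$. If $n=4$, then $C_*=\pi^2/2$ and $\alpha^2|\mathbb S^3|=2\pi^2=4C_*$, so \eqref{F} turns $\varphi$ into $\varphi-4u_0$. This proves \eqref{D}.
\end{proof}

\begin{proof}[Proof of Lemma \ref{waz}]
Let $c$ be the maximum of $f$ on the segment $[-r,r]\times\{z_0\}$. The set $\{f\le c\}$ is a compact subset of $[-r,r]\times\Omega$. Suppose that it contains no critical point. Then a partition of unity gives a smooth field $Y$ near it, with $df(Y)\le-1$, which points strictly outward on the faces $\tau=\pm r$.

Every trajectory starting on the segment stays in $\{f\le c\}$ until it leaves, in finite time and transversally, through one of the two faces. The exit face is locally constant along the segment, but it differs at the two endpoints. This is impossible.
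\end{proof}

\end{document}
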